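# Similarity Solution of the Multi-phase Stefan Problem by an Iteration with a Material-Independent Rate.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Stefan problem on a half-line for arbitrary temperature dependent properties and any number of sharp fronts and mushy zones. The similarity problem is transformed to one fixed point equation, which contains no derivative of the enthalpy and no unknown boundary. Each step of its iteration consists of two quadratures. From an explicit starting function, $n$ steps give the position of every isotherm with relative error at most $\frac12(2/3)^n$, whatever the material. The same equation shows that the freezing time is a concave function of the enthalpy curve. A finite version uses $N$ values of the enthalpy and $O(N\log N)$ operations, and gives the normalized Kirchhoff temperature with uniform error at most $3/(2N)$. No deterministic method that uses $N$ values has a better order of error. The 3-phase alloy is treated as an example.

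## 1. Problem and Enthalpy Equation.

A material fills the half-line $x\ge0$ and has temperature $T_{init}$ and enthalpy $H_{init}$ at time $\tau=0$. For $\tau>0$ its wall is kept at $T_{out}<T_{init}$. The heat balance is
$$\frac{\partial H}{\partial\tau}=\frac{\partial}{\partial x}\Big(\kappa(T)\frac{\partial T}{\partial x}\Big).\tag{1}$$
On the temperature range of the problem we assume only the following.

- The conductivity $\kappa$ is positive and integrable.
- The enthalpy $H(T)$ is bounded and nondecreasing, and $H(T)<H_{init}$ for $T<T_{init}$.

Jumps of $H$ are latent heats of sharp fronts, and there may be infinitely many of them. Mushy zones are included in the continuous part of $H$.

We apply the Kirchhoff transformation in the normalized form
$$u=\frac1K\int_T^{T_{init}}\kappa\,dT',\qquad K=\int_{T_{out}}^{T_{init}}\kappa\,dT',\qquad h(u)=\frac{H_{init}-H(T)}{K}.\tag{2}$$
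Then (1) becomes $\partial_\tau h(u)=\partial_x^2u$. The material is now described by one function $h$, which is **positive, bounded and nondecreasing on $(0,1)$** and otherwise arbitrary. We set $h(0-)=0$ and $h(1)=h(1+)=\sup h$.

Let $\xi=x/\sqrt\tau$. A *similarity solution* consists of a continuous function $U:[0,\infty)\to[0,1]$ and a measurable function $E$ with $h(U-)\le E\le h(U+)$ such that
$$U''+\frac\xi2E'=0,\qquad U(0)=1,\qquad U(\infty)=E(\infty)=0.\tag{3}$$
The equation is understood in distributions, so it includes all the Stefan conditions.

Kondrashov [1] made this reduction for the 3-phase alloy and solved the resulting equations when the diffusivity is constant in each phase. Existence and uniqueness of similarity profiles under broad hypotheses are classical [2, 3, 4], and we reprove them only as a by-product. For piecewise constant properties the fronts satisfy a finite system, which was analysed by Wilson [5] and, through a strictly convex potential, by Panov [6]. For variable properties, Bollati and Briozzo [7] construct one-phase solutions, with a convective term, by a contraction that needs Lipschitz coefficients and smallness conditions on the data. Iterative and numerical boundary value methods are used in practice [8, 9, 10], but we know of no error bound for them that holds for all materials. Theorems 1 and 3 below give a method with such a bound.

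## 2. The Transformation of the Problem to a Fixed Point Equation.

Let $(U,E)$ solve (3), and put $g=-2U'-\xi E$. Then $g'=-E$, so $g$ is Lipschitz, $U$ is locally Lipschitz, and $g/\xi\to0$ at infinity. Also $(g/\xi)'=2U'/\xi^2$. Integration gives
$$\frac{g(\xi)}{\xi}=\frac{2U(\xi)}{\xi^2}-4\int_\xi^\infty\frac{U(y)}{y^3}\,dy,$$
and hence $|g|\le2/\xi$. Therefore
$$g(\xi)=\int_\xi^\infty E\,dy\ge0,\qquad -2U'=g+\xi E\ge g.$$
Since $g>0$ wherever $U>0$, the set $\{U>0\}$ is an interval $[0,k)$ with $k\le\infty$. On this interval $U$ is decreasing and locally bi-Lipschitz, and $E=h(U)$ almost everywhere. Beyond $k$ we have $U=g=E=0$.

Following the flux-concentration approach [8], we take $u$ as the independent variable. Let $\eta(u)$ be the inverse of $U$, so that the isotherm $u$ lies at $x=\eta(u)\sqrt\tau$. Put $a(u)=g(\eta(u))$. Then
$$\eta'=-\frac1q,\qquad a'=\frac hq,\qquad q=\frac{a+h\eta}{2},\qquad a(0+)=\eta(1)=0.\tag{4}$$
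Here $q$ is the scaled heat flux. At a jump $[h]$ of the enthalpy it jumps by $\eta[h]/2$, which is the Stefan condition.

Conversely, let $a,\eta$ be positive, locally Lipschitz solutions of (4) on $(0,1)$. Define $U$ as the inverse of $\eta$, put $E=h(U)$ and $g=a(U)$, and extend all three by zero beyond $k=\eta(0+)$. The functions $U$ and $g$ are monotone, continuous, and locally Lipschitz on $(0,k)$, hence absolutely continuous. They satisfy $g'=-E$ and $-2U'=g+\xi E$, which gives the equation in (3). Finally $E(\infty)=0$, because $E$ is monotone and integrable.

We now choose as the unknown the ratio
$$r=a/\eta .$$
By (4), $(a^2)'=4hr/(h+r)$ and $(\eta^2)'=-4/(h+r)$. Accordingly, for any measurable $s:(0,1)\to[0,\infty)$ we define
$$\boxed{\;a_s(u)^2=4\int_0^u\frac{hs}{h+s}\,dv,\qquad \eta_s(u)^2=4\int_u^1\frac{dv}{h+s},\qquad \Phi(s)=\frac{a_s}{\eta_s}.\;}\tag{5}$$
Both integrals are finite for $0<u<1$, and the second is positive. We have shown that $r=\Phi(r)$. Conversely, if $r=\Phi(r)>0$, differentiation of (5) shows that $a_r,\eta_r$ solve (4). Thus **similarity solutions correspond one-to-one to positive fixed points of $\Phi$.**

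The advantage of this form is that $\Phi(s)$ is nondecreasing both in $s$ and in $h$.

## 3. The Solution of the Fixed Point Equation.

### 3.1. Existence and Comparison.

We use the standard monotone iteration for positive operators [11]. Let $M\ge\sup h$ and $R(u)=Mu/(1-u)$. For the constant enthalpy $h\equiv M$, direct integration gives
$$a_R=\sqrt{2M}\,u,\qquad \eta_R=\sqrt{2/M}\,(1-u),$$
so $R$ is a fixed point. For our $h$ it follows that $\Phi(R)\le R$. The iterates $\Phi^n(R)$ decrease to a limit $r\le R$, and $r=\Phi(r)$ by dominated convergence. Moreover,
$$0\le s\le R\ \text{ and }\ s\le\Phi(s)\quad\Longrightarrow\quad s\le r,\tag{6}$$
because $s\le\Phi^n(s)\le\Phi^n(R)$.

To see that $r>0$, fix $c\in(0,1)$ and take $s=h(c)(u-c)_+/(1-u)$. For $u>c$, replacing $h$ by $h(c)$ in (5) gives
$$a_s^2\ge\frac{2h(c)(u-c)^2}{1-c},\qquad \eta_s^2\le\frac{2(1-u)^2}{h(c)(1-c)}.$$
Hence $s\le\Phi(s)$, and (6) shows that $r>0$ on $(c,1)$. Since $c$ is arbitrary, a positive fixed point exists.

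### 3.2. The Starting Function.

In Sections 3.2 and 3.3, $r$ is *any* positive fixed point, and $a,\eta,q$ are the corresponding solution of (4). Since $a'=-h\eta'$, for $v<u$ we have
$$h(v)\big(\eta(v)-\eta(u)\big)\le a(u)-a(v)\le h(u)\big(\eta(v)-\eta(u)\big).$$
The left inequality gives $2q(u)\ge a(u)+h(v)\eta(u)\ge2q(v)$. The right one gives $2q(u)/h(u)\le a(v)/h(u)+\eta(v)\le2q(v)/h(v)$. Thus
$$q\ \text{ is nondecreasing},\qquad q/h\ \text{ is nonincreasing}.\tag{7}$$

We introduce the explicit functions
$$A(u)=\int_0^uh\,dv,\qquad B(u)=\int_u^1\frac{dv}{h},\qquad p=\sqrt{A+h^2B}.\tag{8}$$
The integral $B$ is the one in the finite propagation criterion of Atkinson and Peletier [2], and estimates of the wall flux through $A(1)$ are familiar in sorption theory [12].

By (5), $a\le2\sqrt A$ and $\eta\le2\sqrt B$, so $q\le\sqrt A+h\sqrt B\le\sqrt2\,p$. On the other hand, (4) and (7) give
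$$2q(u)^2=\int_0^uh(v)\frac{q(u)}{q(v)}\,dv+h(u)\int_u^1\frac{q(u)}{q(v)}\,dv\ \ge\ A(u)+h(u)^2B(u).$$
Therefore
$$p/\sqrt2\le q\le\sqrt2\,p.\tag{9}$$

We write $f\sim_\delta\tilde f$ when $(1+\delta)^{-1}\tilde f\le f\le(1+\delta)\tilde f$ everywhere. Define
$$r_0(u)=\frac{\int_0^u(h/p)\,dv}{\int_u^1(1/p)\,dv},\qquad r_{n+1}=\Phi(r_n).\tag{10}$$
Since $a=\int_0^u(h/q)\,dv$ and $\eta=\int_u^1(1/q)\,dv$, the bounds (9) give $r_0\sim_1r$.

### 3.3. The Contraction Estimate.

Put $w=r/(h+r)$, so that
$$w=\frac{a}{2q},\qquad 1-w=\frac{h\eta}{2q}.$$
Fix $u\in(0,1)$ and consider the two probability measures
$$d\mu(v)=\frac{d(a(v)^2)}{a(u)^2}\ \text{ on }(0,u),\qquad d\nu(v)=-\frac{d(\eta(v)^2)}{\eta(u)^2}\ \text{ on }(u,1).$$
The two statements in (7) give, respectively,
$$w(v)\ge w(u)\frac{a(v)}{a(u)}\quad(v<u),\qquad 1-w(v)\ge\big(1-w(u)\big)\frac{\eta(v)}{\eta(u)}\quad(v>u).$$
The mean of $a(v)/a(u)$ under $\mu$ and the mean of $\eta(v)/\eta(u)$ under $\nu$ are both $\int_0^1y\,d(y^2)=2/3$. Hence
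$$\alpha:=\int(1-w)\,d\mu\le1-\tfrac23w(u),\qquad \beta:=\int w\,d\nu\le1-\tfrac23\big(1-w(u)\big).$$
On adding these, the unknown value $w(u)$ cancels and we get $\alpha+\beta\le4/3$. By the arithmetic-geometric mean inequality, for every $\delta\ge0$,
$$\sqrt{(1+\delta\alpha)(1+\delta\beta)}\le1+\tfrac23\delta.\tag{11}$$

We now use Jensen's inequality and the elementary bound $(1+\delta w)(1+\delta(1-w))\ge1+\delta$. For $s=(1+\delta)r$, formula (5) gives
$$\frac{a_s(u)^2}{a(u)^2}=\int\frac{1+\delta}{1+\delta w}\,d\mu\le1+\delta\alpha,\qquad \frac{\eta_s(u)^2}{\eta(u)^2}=\int\frac{d\nu}{1+\delta w}\ge\frac1{1+\delta\beta}.$$
For $s=r/(1+\delta)$ it gives
$$\frac{a_s(u)^2}{a(u)^2}=\int\frac{d\mu}{1+\delta(1-w)}\ge\frac1{1+\delta\alpha},\qquad \frac{\eta_s(u)^2}{\eta(u)^2}=\int\frac{(1+\delta)\,d\nu}{1+\delta(1-w)}\le1+\delta\beta.$$
These estimates, (11) and the monotonicity of $\Phi$ yield
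$$\boxed{\;s\sim_\delta r\quad\Longrightarrow\quad\Phi(s)\sim_{2\delta/3}r\qquad\text{for every }\delta\ge0.\;}\tag{12}$$

Put $\varepsilon_n=(2/3)^n$. By (12), $r_n\sim_{\varepsilon_n}r$. The sequence $r_n$ does not depend on which positive fixed point we chose, so that fixed point is unique. In particular, the function $r$ in (6) does not depend on $M$.

It remains to pass to the physical quantities. If $s\sim_\delta r$, then $a_s^2\sim_\delta a^2$ and $\eta_s^2\sim_\delta\eta^2$, because the integrands in (5) obey these bounds. Next, (7) gives
$$\xi|U'(\xi)|=\eta(u)q(u)=\int_u^1\frac{q(u)}{q(v)}\,dv\le1,$$
so $|U(\gamma\xi)-U(\xi)|\le|\ln\gamma|$ for all $\gamma>0$. Let $\tilde\eta$ be a continuous decreasing function, and let $\tilde U$ be its inverse, extended by zero. If $\tilde\eta^2\sim_\delta\eta^2$, then $U(\gamma\xi)\le\tilde U(\xi)\le U(\xi/\gamma)$ with $\gamma=\sqrt{1+\delta}$. Thus
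$$\tilde\eta^2\sim_\delta\eta^2\quad\Longrightarrow\quad\sup_\xi|\tilde U-U|\le\delta/2.\tag{13}$$
We have proved the main result.

**Theorem 1.** *Let $h$ be positive, bounded and nondecreasing on $(0,1)$. Problem (3) has exactly one solution. Let $r_n$ be given by (5), (8) and (10), and put $a_n=a_{r_n}$, $\eta_n=\eta_{r_n}$, $q_n=(a_n+h\eta_n)/2$. Then for all $n\ge0$ and $0<u<1$,*
$$\left|\frac{\eta_n(u)}{\eta(u)}-1\right|\le\frac12\Big(\frac23\Big)^n,\qquad \left|\frac{q_n(u)}{q(u)}-1\right|\le\frac12\Big(\frac23\Big)^n.$$
*The inverse $U_n$ of $\eta_n$, extended by zero, satisfies $\sup_\xi|U_n-U|\le\frac12(2/3)^n$.*

By passing to the limit, the same relative bound holds for the wall flux $q(1)$, and for the leading front $\eta(0+)$ when it is finite.

The factor $2/3$ in (12) cannot be lowered. For $h\equiv1$ we have $w=u$, and all the estimates above are equalities to first order in $\delta$. Hence $\Phi((1+\delta)r)=\big(1+\frac23\delta+O(\delta^2)\big)r$.

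## 4. Dependence on the Material and on the Wall Condition.

Let $t[h](u)=\eta(u)^{-2}$. The isotherm $u$ reaches the depth $x$ at time $x^2\,t[h](u)$. We compare two materials $h_1,h_2$, with solutions $r_i,a_i,\eta_i$. In each use of (6) we take $M$ as large as needed.

If $h_1\le h_2$, then $r_1\le\Phi(r_1)$ for the operator of the material $h_2$. So $r_1\le r_2$ by (6), and (5) gives $\eta_1\ge\eta_2$ and $a_1\le a_2$. Multiplying $h$ by a constant $\gamma>0$ multiplies each of $r$, $a^2$ and $\eta^{-2}$ by $\gamma$.

Now let $h=h_1+h_2$ and $s=r_1+r_2$. The expressions
$$\frac{yz}{y+z}=\min_{0\le\omega\le1}\big(\omega^2y+(1-\omega)^2z\big),\qquad \Big(\int_u^1\frac{dv}{f}\Big)^{-1}=\min_{\int_u^1\psi\,dv=1}\int_u^1f\psi^2\,dv$$
are minima of linear functions of $(y,z)$ and of $f$, so they are superadditive. Therefore
$$a_s^2\ge a_1^2+a_2^2,\qquad \eta_s^{-2}\ge\eta_1^{-2}+\eta_2^{-2}.$$
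By the Cauchy–Schwarz inequality, $\Phi(s)\ge a_1/\eta_1+a_2/\eta_2=s$. So $r\ge s$ by (6), and $\eta^{-2}\ge\eta_s^{-2}$. This proves the following.

**Theorem 2.** *For each $u\in(0,1)$, the freezing time $t[h](u)$ is nondecreasing in $h$, homogeneous of degree one, and satisfies*
$$t[h_1+h_2]\ge t[h_1]+t[h_2].$$
*In particular it is concave in $h$, and $h_1\sim_\delta h_2$ implies $\eta_1^2\sim_\delta\eta_2^2$.*

The last bound is attained when $h_1=(1+\delta)h_2$. It involves only the enthalpy, and not the heat capacity. Comparison theorems for similarity solutions go back at least to [13], and we claim no priority for the monotonicity statement.

**Flux conditions.** Let $h$ be positive and nondecreasing on $(0,\infty)$. For the wall value $U(0)=b$, the fixed point equation and (6) hold with the upper limit $1$ replaced by $b$ and with $R=Mu/(b-u)$. Let $r_b$ be the solution. The wall flux $S(b)=-U'(0)$ satisfies
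$$S(b)^2=\int_0^b\frac{hr_b}{h+r_b}\,dv.$$

Let $b<b'$. The restriction of $r_{b'}$ to $(0,b)$ satisfies the hypotheses of (6), so $r_{b'}\le r_b$ there. With $\gamma=b'/b$, rescaling $u$ shows that $S(b')^2$ is $\gamma$ times the squared wall flux of the material $h(\gamma u)\ge h(u)$ at the wall value $b$. These two facts give
$$\frac{b'}{b}S(b)^2\le S(b')^2\le S(b)^2+(b'-b)h(b').$$
Also $S(b)^2\le b\,h(b)$. So $S$ is a continuous increasing bijection of $(0,\infty)$.

Consequently the wall condition $-\sqrt\tau\,u_x=G(u)$ has exactly one similarity solution with positive wall value whenever $G$ is continuous and nonincreasing on $[0,\infty)$ and $G(0)>0$. The wall value is the root of $S(b)=G(b)$, and Theorem 1 evaluates $S$ with a guaranteed error. This covers the Neumann and convective cooling conditions, treated in [6] for piecewise constant properties, as well as radiative cooling.

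**Variable density.** Suppose that the density $\rho$ depends on $T$, as in [10], that the material is at rest at the wall, and that mechanical work is neglected. In the mass coordinate $\int_0^x\rho\,dx'$, equation (1) holds with $\rho\kappa$ in place of $\kappa$ and with $H$ taken per unit mass. The isotherm $u$ then lies at
$$x=\sqrt\tau\int_u^1\frac{dv}{\rho q}.$$
Since $q_n^2\sim_{\varepsilon_n}q^2$, replacing $q$ by $q_n$ again gives a relative error at most $\varepsilon_n/2$.

## 5. The Finite Algorithm and Its Optimality.

Theorem 1 assumes exact quadratures. We now remove this assumption, using only the values $h_j=h(j/N)$ for $j=1,\dots,N$. Start from
$$p_j^2=\frac1N\Big(\sum_{i\le j}h_i+h_j^2\sum_{i>j}\frac1{h_i}\Big),\qquad s_i=\frac{\sum_{j\le i}h_j/p_j}{\sum_{j>i}1/p_j}\quad(0<i<N).$$
Keep $s_0=0$ and $s_N=\infty$, with the convention $s_N/(h_N+s_N)=1$. One sweep computes
$$\omega_j=\frac12\Big(\frac{s_{j-1}}{h_j+s_{j-1}}+\frac{s_j}{h_j+s_j}\Big),\qquad \hat a_i^2=\frac4N\sum_{j\le i}h_j\omega_j,\qquad \hat\eta_i^2=\frac4N\sum_{j>i}\frac{1-\omega_j}{h_j},\tag{14}$$
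and then replaces $s_i$ by $\hat a_i/\hat\eta_i$ for $0<i<N$. With running sums, the start and each sweep cost $O(N)$ arithmetic operations and square roots.

After $n$ sweeps, evaluate (14) once more. Let $V(\xi)$ be the piecewise linear function through the points $(\hat\eta_i,i/N)$, $0\le i\le N$, with $V=0$ for $\xi\ge\hat\eta_0$.

**The error of the table.** Put $d=1/N$. Let $\bar h$ equal $h_j$ on the cell $((j-1)d,jd]$, and mark the exact solution for $\bar h$ with a bar. Since $h\le\bar h$, Theorem 2 gives $\bar\eta\le\eta$.

For the opposite bound, let $\sigma(u)=\bar r(u-d)$ for $u>d$ and $\sigma=0$ otherwise. We have $h(v)\ge\bar h(v-d)$ for $v>d$. So for the material $h$ and for $u>d$,
$$a_\sigma(u)\ge\bar a(u-d),\qquad \eta_\sigma(u)\le\bar\eta(u-d).$$
Thus $\sigma\le\Phi(\sigma)$, and also $\sigma\le R$. By (6), $\sigma\le r$, whence $\eta(u)\le\eta_\sigma(u)\le\bar\eta(u-d)$. Inverting the two bounds on $\eta$, we obtain
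$$\bar U\le U\le\bar U+1/N.\tag{15}$$

**The error of the sweeps.** On each cell, (4) gives $\bar q'=0$. Hence $\bar a$, $\bar\eta$ and $\bar w=\bar a/(2\bar q)$ are linear there. For $\bar h$, the function $p$ in (8) equals $p_j$ on the $j$th cell. So the initial $s_i$ are the nodal values of (10), and $s_i\sim_1\bar r(id)$.

Suppose that $s_i\sim_\delta\bar r(id)$ for $0<i<N$. Extend the nodal values to a function $s$ by making $s/(h_j+s)$ linear on the $j$th cell. Then (14) gives the *exact* values of $a_s$ and $\eta_s$ at the nodes, for the material $\bar h$. On the $j$th cell, the relation $s\sim_\delta\bar r$ is equivalent to
$$\frac{\bar w}{1+\delta(1-\bar w)}\le\frac{s}{h_j+s}\le\frac{(1+\delta)\bar w}{1+\delta\bar w}.$$
This holds at both ends of the cell. As functions of $u$, the left side is convex, the middle is linear and the right side is concave. So it holds on the whole cell.

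Estimate (12) therefore applies to every sweep with no quadrature error. After $n$ sweeps, $\hat\eta_i^2\sim_{\varepsilon_n}\bar\eta(id)^2$ for $0\le i\le N$. Since $\bar\eta$ is linear on the cells, the linear interpolant of the $\hat\eta_i$ obeys the same bound. By (13),
$$\sup_\xi|V-\bar U|\le\varepsilon_n/2.\tag{16}$$

**The lower bound.** We adapt the classical argument for the integration of monotone functions [14]. Consider any deterministic method that reads at most $N$ values of $h$, possibly adaptively, and apply it to $h(u)=1+u$.

The points that it reads, together with $0$ and $1/2$, divide $[0,1/2]$ into at most $N+1$ intervals. Inside each interval let $h^-$ and $h^+$ equal the value of $1+u$ at the left and right end, respectively. Elsewhere let $h^\pm=1+u$. Both functions are nondecreasing and lie between $1$ and $2$, and the method returns the same answer for both. The integral of $h^+-h^-$ is the sum of the squared lengths of the intervals, so
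$$\int_0^{1/2}(h^+-h^-)\,du\ge\frac1{4(N+1)}.$$

Let $k_\pm=\eta^\pm(0+)$ be the leading fronts. Comparison with the constants $1$ and $2$ gives $1\le k_+\le k_-\le\sqrt2$. It also gives $r^-\le r^+\le2u/(1-u)$, so $r^+\le2$ on $(0,1/2)$. By (5),
$$k_-^2-k_+^2\ge4\int_0^{1/2}\frac{h^+-h^-}{(h^-+r^+)(h^++r^+)}\,du\ge\frac1{16(N+1)}.$$
By (7), $q^-\ge h^-(0+)k_-/2\ge1/2$. Consequently
$$U^-(k_+)-U^+(k_+)=U^-(k_+)\ge\frac{k_--k_+}{2}\ge\frac1{64\sqrt2\,(N+1)}.$$
For one of the two materials the method errs by at least half of this amount. Together with (15) and (16), this proves the following.

**Theorem 3.** *For every positive, bounded, nondecreasing $h$, the algorithm (14) gives, in exact arithmetic,*
$$-\frac12\Big(\frac23\Big)^n\le U(\xi)-V(\xi)\le\frac1N+\frac12\Big(\frac23\Big)^n\qquad\text{for all }\xi\ge0.$$
*With $n=\lceil\log_{3/2}N\rceil$, the error is at most $3/(2N)$ and the cost is $O(N\log N)$. Every deterministic method that reads at most $N$ values of $h$ has uniform error at least $1/(200(N+1))$ for some material with $1\le h\le2$.*

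## 6. Example.

Take the alloy of [1], with constant density $\rho$, latent heat $L$, and $T_{out}<T_s<T_l<T_{init}$, where $T_s$ and $T_l$ are the solidus and liquidus temperatures. Let the heat capacity $C(T)$ and the conductivity $\kappa(T)$ be any positive integrable functions. Let the liquid fraction $\lambda(T)$ be any nondecreasing function rising from $0$ below $T_s$ to $1$ above $T_l$; a eutectic jump is allowed. Then
$$h(u)=\frac\rho K\Big(\int_T^{T_{init}}C\,dT'+L\big(1-\lambda(T)\big)\Big).$$
Let $u_s$ and $u_l$ be the values of (2) at $T_s$ and $T_l$. The solidus and liquidus fronts are $X_j=k_j\sqrt\tau$, where
$$k_j=\lim_{n\to\infty}2\Big(\int_{u_j}^1\frac{dv}{h+r_n}\Big)^{1/2},\qquad j=s,l.$$
By Theorem 1, for every such alloy the relative error is below $1\%$ at $n=10$ and below $10^{-6}$ at $n=33$. Without any iteration, (9) shows that $k_j$ is within a factor $\sqrt2$ of $\int_{u_j}^1dv/p$.

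A simple case shows that the usual methods do not have this uniformity. Let $h=1$ on $(0,\frac12)$ and $h=M>1$ on $(\frac12,1)$. The flux takes constant values $q_-$ and $q_+$ on the two intervals, and (4) becomes
$$4q_-=\frac1{q_-}+\frac1{q_+},\qquad 4q_+=\frac1{q_-}+\frac M{q_+}.\tag{17}$$
Hence $q_+/q_-=\sqrt M$, and the two fronts are
$$\eta(\tfrac12)=\big(M+\sqrt M\big)^{-1/2},\qquad \eta(0+)=\big(1+M^{-1/2}\big)^{1/2}.$$

The flux-concentration iteration of [8] substitutes the current flux into the right sides of (17) and renormalizes. It maps the ratio $z=q_+/q_-$ to $(z+M)/(z+1)$. This multiplies $(z-\sqrt M)/(z+\sqrt M)$ by
$$-\frac{\sqrt M-1}{\sqrt M+1},$$
whose modulus tends to $1$ as $M\to\infty$. Shooting from the wall uses $q_-=q_+-(M-1)/(4q_+)$, which amplifies a small relative error in the wall flux by a factor of at least $\sqrt M$. The factor in (12) is $2/3$ for every $M$.
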